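\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ws}{\mathcal W^s_{\rm loc}(S)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\newtheorem*{thmB}{Theorem B}

\title[Superstable manifolds and smooth retractions]{Superstable manifolds of invariant circles via smooth retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be holomorphic near an invariant copy of $\PP^1$ in a complex manifold. Assume that $f$ acts on this curve by $z\mapsto z^b$ and attracts nearby points to it with order $a$. Kaschner and Roeder showed that the local stable manifold of the unit circle is real analytic when $a\geq b$. We give a short proof that uses no hyperbolic theory, no blow-ups, and no holomorphic tubular neighborhood. B\"ottcher's construction is applied to a merely smooth retraction onto the curve, and the limit turns out to be holomorphic. We also give a short proof of their non-analyticity theorem, with examples for all $2\leq a<b$.
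\end{abstract}

\maketitle

\section{Introduction.}

Consider a compact connected complex manifold $X$ of dimension $n\geq2$, a dominant meromorphic map $f\colon X\dashrightarrow X$, and an invariant embedded curve $L\cong\PP^1$ near which $f$ is holomorphic. Two integers $a,b\geq2$ describe the dynamics near $L$. Along the curve, we assume that $f$ is conjugate to $z\mapsto z^b$, and we write $S\subset L$ for the unit circle. Across the curve, we assume that $L$ is \emph{transversally superattracting of degree $a$}: whenever a holomorphic germ $\chi$ vanishes on $L$, the germ $\chi\circ f$ vanishes on $L$ to order at least $a$. The local stable manifold of $S$ is
\[
\Ws:=\{x : f^k(x)\in U \text{ for all } k\geq0,\text{ and } f^k(x)\to S\},
\]
where $U$ is any sufficiently small open neighborhood of $S$. Our purpose is to give a simple proof of the main theorem of Kaschner and Roeder \cite{KR}:

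\begin{thmA}
When $a\geq b$, the set $\Ws$ is a real analytic hypersurface.
\end{thmA}

As in \cite{KR}, restricting $f$ to a forward invariant neighborhood of $L$ reduces this to a local statement:

\begin{thmAp}
Let $f$ be a holomorphic self-map of a complex manifold $N$ of dimension at least $2$. Let $L\subset N$ be an invariant embedded copy of $\PP^1$, transversally superattracting of degree $a$, on which $f$ is conjugate to $z\mapsto z^b$. When $a\geq b\geq2$, the set $\Ws$ is a real analytic hypersurface.
\end{thmAp}

The circle $S$ is not normally hyperbolic, so the regularity theory of \cite{HPS} does not apply. A special case was treated by Roeder \cite{Ro}, and the only general proof we know of is that of \cite{KR}; see also the thesis \cite{Ka}. It constructs a ``co-dimension 1 B\"ottcher function,'' that is, a holomorphic solution of $\varphi\circ f=\varphi^b$ near $S$. A forward invariant domain for $\varphi$ is patched together from three pieces, two of which come from $b$ successive blow-ups at $0$ and at $\infty$. The stable manifold theorem for endomorphisms, local product structure, and invariance of domain then identify $\Ws$ with $\{|\varphi|=1\}$.

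We keep the function $\varphi$ and the telescoping formula that defines it. The formula is the classical one from B\"ottcher's Theorem \cite[\S9]{Mi}. Its use in this problem is due to Kaschner and Roeder, who credit the technique to Hubbard, and the shape of our domain also comes from their Lemma 2.5. For other B\"ottcher theorems in several variables, see \cite{HP,BJ,BEK,Ue}. In particular, Ueno \cite{Ue} checks the invariance of similar weighted regions by a direct estimate, as we do.

The proof below is simpler in three ways. First, a single function $q$ satisfying $q\circ f=O(q^2)$ replaces the blow-ups and the patching. Second, the same function bounds the error in B\"ottcher's formula, so one sees directly that an orbit tends to $S$ exactly when $|\varphi|=1$. This replaces all of the hyperbolic theory and topology. Third, no normal form for $f$ or $N$ is needed. We extend the coordinate $z$ off $L$ only smoothly, and iteration removes its failure to be holomorphic, somewhat as in quasiconformal pull-back arguments. This last point also matters for generality: the argument in \cite[\S2]{KR} starts from vector bundle coordinates around $L$, and the hypotheses of Theorem A' do not guarantee that these exist.

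Kaschner and Roeder also showed that the conclusion can fail when $a<b$. Their main example is the Migdal-Kadanoff renormalization map of $\PP^2$ studied in \cite{BLR}, which in affine coordinates is
\[
R(z,w)=\left(\frac{(z^2+w^2)^2}{(1+w^2)^2},\ \frac{w^2(1+z)^2}{(1+w^2)^2}\right).
\]
Here $L=\{w=0\}$, $a=2$, and $b=4$. We treat it together with the maps
\[
f_{a,b}(z,w)=(z^b+2wz^{b-1},\,w^a),\qquad 2\leq a<b,
\]
which are also holomorphic near the projective line $\{w=0\}\subset\PP^2$.

\begin{thmB}
For $R$ and for every $f_{a,b}$, there is no point near which $\Ws$ is a real analytic manifold.
\end{thmB}

The case of $R$ is Theorem B of \cite{KR}, and the case of $f_{2,3}$ is stated there with the details left to the reader. Their proof continues $\varphi$ analytically and compares backward orbits near a fixed point. Ours counts the orders of poles in a Taylor expansion.

Section \ref{SEC:A} contains the whole proof of Theorem A', and the later sections are independent of it. Section \ref{SEC:EX} gives an example without vector bundle coordinates. Section \ref{SEC:B} proves Theorem B.

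\section{Proof of Theorem A'.}\label{SEC:A}

Identify $L$ with $\C\cup\{\infty\}$ so that $f|L$ is $z\mapsto z^b$. Fix a Hermitian metric on $N$ and let $d(x)$ be the distance from $x$ to $L$. For small $r\in(0,1)$, the tube $V=\{d\leq r\}$ is compact and the nearest point projection $V\to L$ is $C^\infty$. This projection extends the coordinate on $L$, so we denote it by
\[
z\colon V\to\C\cup\{\infty\}.
\]
It need not be holomorphic.

Applying transversal superattraction to local defining functions of the compact curve $L$ gives
\begin{equation}\label{EQ:D}
d\circ f=O(d^a).
\end{equation}
Since $a\geq2$, it follows that $f(V)\subset V$ for small $r$, and that $Df_x$ has image in $TL$ for every $x\in L$. Throughout, $\dbar\log g$ stands for $\dbar g/g$.

\subsection{An invariant neighborhood.}

Fix a small $r$, and let $M\geq2$ be an upper bound for $\|Df\|$ on $V$. For $0<\epsilon<r$, put
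\[
\rho=\min(|z|,|z|^{-1}),\qquad q=\frac{d}{\rho^b},\qquad
\Omega=\{x\in V: d(x)<\epsilon\rho(x)^b\}.
\]
Then $\Omega$ is an open neighborhood of $L\setminus\{0,\infty\}$, and on it we have $z\neq0,\infty$ and $d\leq q<\epsilon$. The constants implied by $O(\cdot)$ will not depend on $\epsilon$, on the point, or on the number of iterates.

\begin{lemma}\label{LEM:MAIN}
If $\epsilon$ is small, then on $\Omega$ we have
\begin{itemize}
\item[(i)] $z\circ f=z^be^u$, where $u$ is smooth and $u=O(q)$;
\item[(ii)] $\dbar\log(z\circ f)=O(q)$;
\item[(iii)] $q\circ f\leq q/M$. In particular, $f(\Omega)\subset\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
We will take $u$ to be the principal logarithm of $(z\circ f)/z^b$. The assertions are unchanged when $z$ is replaced by $1/z$, so it suffices to check them at points of $\Omega$ lying in the compact set $V_0=V\cap\{|z|\leq1\}$. On $V_0$ we have $\rho=|z|$, and $z\circ f$ is finite because $r$ is small.

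The function $z\circ f-z^b$ vanishes at points of $L$. So does the form $\dbar(z\circ f)$: for $x\in L$, the complex linear map $Df_x$ takes values in $TL$, where $Dz$ is the identity, so $D(z\circ f)_x$ is complex linear. The mean value theorem along the shortest geodesic to $L$, which stays in $V_0$, now gives
\[
z\circ f-z^b=O(d)\qquad\text{and}\qquad\dbar(z\circ f)=O(d)\qquad\text{on }V_0.
\]
Dividing by $z^b$, we get $(z\circ f)/z^b=1+O(q)$ and $\dbar(z\circ f)/z^b=O(q)$. For small $\epsilon$, these give (i) and (ii).

By (i), $\rho\circ f\geq e^{-|u|}\rho^b\geq\rho^b/2$ for small $\epsilon$. Using (\ref{EQ:D}) and then $a\geq b\geq2$, we find
\[
q\circ f=O\big(d^a/\rho^{b^2}\big)=O\big(d^{a-b}q^b\big)=O(q^2).
\]
Since $q<\epsilon$, this gives (iii).
\end{proof}

\subsection{The B\"ottcher function.}

\begin{proposition}\label{PROP:PHI}
There is a holomorphic function $\varphi$ on $\Omega$ with
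\[
\varphi\circ f=\varphi^b\qquad\text{and}\qquad\varphi=z\,e^{O(q)}.
\]
\end{proposition}

\begin{proof}
Define smooth functions on $\Omega$ by
\[
\varphi_k=z\exp\Big(\sum_{j=0}^{k-1}\frac{u\circ f^j}{b^{j+1}}\Big).
\]
By (i), $\varphi_k\circ f=\varphi_{k+1}^b$, and hence $\varphi_k^{b^k}=z\circ f^k$. By (i) and (iii), $u\circ f^j=O(q)$. Therefore $\varphi_k$ converges locally uniformly to a function $\varphi$ satisfying both formulas.

It remains to see that $\varphi$ is holomorphic. Pull-back by the holomorphic map $f^k$ commutes with $\dbar$, so (ii) and (iii) give
\[
b^{k+1}\,\dbar\log\varphi_{k+1}=(f^k)^*\,\dbar\log(z\circ f)=O\big(M^k\,q\circ f^k\big)=O(1).
\]
Thus $\dbar\varphi_k\to0$ locally uniformly. So $\dbar\varphi=0$ in the sense of distributions, and $\varphi$ is holomorphic by Weyl's lemma.
\end{proof}

\subsection{Identifying the stable manifold.}

For $x\in\Omega$, Lemma \ref{LEM:MAIN}(iii) and Proposition \ref{PROP:PHI} give
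\[
d(f^k(x))\leq2^{-k}\qquad\text{and}\qquad
\log|z(f^k(x))|=b^k\log|\varphi(x)|+O(2^{-k}).
\]
Hence $f^k(x)\to S$ if and only if $x$ belongs to $\Sigma:=\{x\in\Omega:|\varphi(x)|=1\}$, and the convergence is uniform on $\Sigma$.

Since $\varphi=z$ on $L\cap\Omega$, every sufficiently small open neighborhood $U$ of $S$ lies in $\Omega\cap\{D\varphi\neq0\}$. For such $U$, the set $\Sigma\cap U$ is the preimage of the unit circle under a holomorphic submersion, so it is a real analytic hypersurface. By uniform convergence, there is $k_0$ with $f^k(\Sigma)\subset U$ for all $k>k_0$. Therefore
\[
\Ws=\Sigma\cap U\cap f^{-1}(U)\cap\dots\cap f^{-k_0}(U)
\]
is an open subset of this hypersurface. This proves Theorem A'. Theorem A follows by taking $N$ to be a small tube $\{d<r\}\subset X$, which is forward invariant by (\ref{EQ:D}). \qed

\section{An example without a holomorphic tubular neighborhood.}\label{SEC:EX}

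We use a well-known threefold; see \cite{La,Re}. Let $N$ be obtained by gluing two copies of $\C^3$, with coordinates $(z,w_1,w_2)$ and $(\zeta,\omega_1,\omega_2)$, by
\[
\zeta=1/z,\qquad \omega_1=z^2w_1+zw_2^2,\qquad \omega_2=w_2,
\]
and let $L$ be the closure of the $z$-axis. The functions $w_2$, $\omega_1$, $v:=zw_1=\zeta\omega_1-\omega_2^2$, and $w_1=\zeta v$ are holomorphic on $N$ and vanish on $L$. The dominant map
\[
f(z,w_1,w_2)=(z^2,\,w_1^4,\,w_1^3w_2)
\]
is given in the second chart by $(\zeta^2,\ v^4+v^2w_1^4w_2^2,\ w_1^3w_2)$. So it satisfies the hypotheses of Theorem A' with $a=4$ and $b=2$.

On an irreducible compact curve in $N$, the functions $w_1,w_2,\omega_1$ are constant and $z$ is not, which forces $w_1=w_2=0$. Thus $L$ is the only such curve. Its normal bundle, however, has transition map $(w_1,w_2)\mapsto(z^2w_1,w_2)$, and so has arbitrarily small non-zero sections $(0,c)$. Hence no neighborhood of $L$ is biholomorphic to a neighborhood of the zero section of a vector bundle over $L$. The conclusion of Theorem A' is obvious for this particular map. The example shows only that the hypotheses do not supply vector bundle coordinates.

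\section{Failure of real analyticity when $a<b$.}\label{SEC:B}

Near $S$, each map in Theorem B has the form
\[
f(z,w)=\big(z^be^{A(z,w/z)},\ w^aQ(z,w)\big),
\]
where $A(z,t)=\sum_{j\geq m}A_j(z)t^j$ and $Q(z,w)=\sum_{j\geq0}Q_j(z)w^j$ have polynomial coefficients, with $m\geq1$, $A_m(0)\neq0$, and $Q_0(0)=1$. For $f_{a,b}$, take $A=\log(1+2t)$, $Q=1$, and $m=1$. For $R$, take
\[
A=2\log\frac{1+t^2}{1+z^2t^2},\qquad Q=\frac{(1+z)^2}{(1+w^2)^2},\qquad m=2.
\]

In this section we do use the stable manifold theorem. Along $S$, the derivative $Df$ has rank one and expands $TL$ by the factor $b$, so $S$ is hyperbolic. Its local unstable manifolds lie in $L$, which the local stable manifolds meet only in $S$, so $S$ has local product structure. The theorem (see \cite[Appendix B]{BJ}) then says the following, with $\T$ denoting the unit circle. There are $\delta>0$ and a bounded continuous function
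\[
y(s,w)=\sum_{k\geq1}y_k(s)w^k\qquad(s\in\T,\ |w|<\delta),
\]
holomorphic in $w$, such that the discs $\Delta_s=\{(se^{y(s,w)},w):|w|<\delta\}$ are pairwise disjoint, $f(\Delta_s)\subset\Delta_{s^b}$, and $\Ws$ is a relatively open subset of their union. We take the neighborhood $U$ defining $\Ws$ inside $\{|w|<\delta/4\}$.

\subsection{Poles of the Taylor coefficients.}

\begin{lemma}\label{LEM:POLES}
Each $y_k$ is a Laurent polynomial. For every $\ell\geq0$, the function $P_\ell(s):=s^{mb^\ell}y_{ma^\ell}(s)$ is a polynomial with $P_\ell(0)=-A_m(0)\,b^{-\ell-1}$.
\end{lemma}

\begin{proof}
Writing $y=y(s,w)$, the inclusion $f(\Delta_s)\subset\Delta_{s^b}$ gives, for small $w$,
\[
b\,y=y\big(s^b,\,w^aQ(se^y,w)\big)-A\big(se^y,\,ws^{-1}e^{-y}\big).
\]
Comparing coefficients of $w^k$, we see that $b\,y_k(s)$ is a finite linear combination, with coefficients in $\C[s]$, of the products
\begin{align*}
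y_j(s^b)\,y_{k_1}(s)\cdots y_{k_i}(s)&\qquad(j\geq1,\quad aj+k_1+\dots+k_i\leq k),\\
s^{-j}\,y_{k_1}(s)\cdots y_{k_i}(s)&\qquad(j\geq m,\quad j+k_1+\dots+k_i=k),
\end{align*}
where $i\geq0$. These involve only $y_1,\dots,y_{k-1}$. By induction, each $y_k$ is a Laurent polynomial, and $y_k=0$ for $k<m$. In particular, $b\,y_m=-A_m(s)s^{-m}$, which is the case $\ell=0$.

Let $p(k)=m(k/m)^\gamma$, where $\gamma=\log b/\log a>1$. This function is strictly increasing and strictly superadditive. It satisfies $p(aj)=b\,p(j)$, $p(m)=m$, and $p(j)>j$ for $j>m$. By induction, each product above, and hence $y_k$, has a pole of order at most $p(k)$ at $s=0$. Moreover, for $k>m$ the only product that can attain the order $p(k)$ is $y_{k/a}(s^b)$, whose coefficient is $Q_0(s)^{k/a}$. Since $p(ma^\ell)=mb^\ell$ and $Q_0(0)=1$, it follows that $P_\ell$ is a polynomial and that $b\,P_{\ell+1}(0)=P_\ell(0)$.
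\end{proof}

\subsection{Moving analyticity to the circle.}

As in the last step of \cite[\S4]{KR}, we expand the stable discs about a point of analyticity. The estimate we use for this is the classical one for separately analytic functions, due to Bernstein and Siciak; see \cite{Si}.

\begin{lemma}\label{LEM:EXT}
If $\Ws$ is a real analytic manifold near one of its points, then $y$ extends holomorphically to a neighborhood in $\C^2$ of $(s_1,0)$, for some $s_1\in\T$.
\end{lemma}

\begin{proof}
Let $W$ be a real analytic piece of $\Ws$ around the point $(z_0,w_0)$. It has real dimension $3$ and is transverse to the line $\{w=w_0\}$, so it meets this line in a real analytic arc $t\mapsto(c(t),w_0)$ with $c(0)=z_0$. Write the disc $\Delta_{s(t)}$ through $(c(t),w_0)$ as the graph of
\[
H(t,w)=\sum_{j\geq0}H_j(t)(w-w_0)^j.
\]
The discs are tangent to the real analytic field of complex lines $TW\cap iTW$. By the analytic dependence of solutions of differential equations on initial values and parameters, $H$ is real analytic near $(0,w_0)$. Being holomorphic in $w$, it is a convergent power series in $t$ and $w-w_0$. Also, for real $t$, the functions $H(t,\cdot)$ are holomorphic and uniformly bounded on $|w-w_0|<3\delta/4$. Cauchy's estimates therefore give a closed disc $D\subset\C$ centered at $0$, on which all $H_j$ are holomorphic, and a constant $K$ with
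\[
|H_j|\leq K^{j+1}\ \text{ on }D,\qquad |H_j|\leq K(3\delta/4)^{-j}\ \text{ on }D\cap\mathbb R.
\]

In each half of $D\setminus\mathbb R$, let $\omega(t)$ be the harmonic measure of the semicircle. The maximum principle for $\log|H_j|$ gives
\[
|H_j(t)|\leq K\big(K^{\omega(t)}(3\delta/4)^{\omega(t)-1}\big)^j.
\]
Since $\omega(t)\to0$ as $t\to0$, on a smaller disc we have $|H_j|\leq K(\delta/2)^{-j}$ for all $j$. As $|w_0|<\delta/4$, the series for $H$ defines a holomorphic function near $(0,0)$.

Finally, $s(t)=H(t,0)$ is injective for real $t$, so $s'(t_1)\neq0$ for some small real $t_1$. Let $t(s)$ be the holomorphic inverse near $s_1=s(t_1)$. Then $\log\big(H(t(s),w)/s\big)$ extends $y$.
\end{proof}

\subsection{Proof of Theorem B}

Suppose that $\Ws$ is real analytic near some point. By the identity theorem, the Taylor coefficients in $w$ of the extension from Lemma \ref{LEM:EXT} are the Laurent polynomials $y_k$. Cauchy's estimates then give a constant $C$ and an open disc $D'$ centered at $s_1$ such that
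\[
|y_k|\leq C^k\quad\text{on }\T\cup D',\qquad\text{for all }k\geq1.
\]
Choose $\theta\in(0,1)$ so that $D'$ contains a fraction $\alpha>0$ of the circle $|s|=\theta$. By the maximum principle on the unit disc, $|P_\ell|\leq C^{ma^\ell}$ on this whole circle. On the part lying in $D'$ we have the better bound $|P_\ell|\leq\theta^{mb^\ell}C^{ma^\ell}$. Lemma \ref{LEM:POLES} and the subharmonicity of $\log|P_\ell|$ now give
\[
\log|A_m(0)|-(\ell+1)\log b\ =\ \log|P_\ell(0)|\ \leq\ ma^\ell\log C+\alpha\,mb^\ell\log\theta.
\]
Since $b>a$ and $\log\theta<0$, this is false for large $\ell$. \qed

\end{document}
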